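# Adaptive unravelings shift the critical point of quantum trajectory entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement of quantum trajectories depends on how the noise is unraveled. Vovk and Pichler asked whether an adaptive unraveling can give an area law where no non-adaptive unraveling does. We prove that it can, for one-dimensional random circuits with $n$ qubits per site and depolarizing noise of strength $p$ on every qubit. First, for every $p<2/3$ and sufficiently large fixed $n$, all non-adaptive unravelings obey a volume law. Second, for $p\ge0.35$ and sufficiently large fixed $n$, a local adaptive unraveling obeys an area law at all system sizes and times. For qudits, the ratio of the two critical rates is unbounded. Third, we find the critical points exactly for $n\to\infty$. The best adaptive unraveling is critical where the coherent information of the noise vanishes, $p\approx0.252$. Unravelings that treat qubits one at a time, including the greedy ones, keep the volume law up to $p=2/3$.

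## I. Introduction

Quantum trajectory methods represent a noisy evolution by an ensemble of pure states. When these are stored as matrix product states (MPSs), the cost is governed by their entanglement, which can pass from a volume law to an area law as the noise increases [1,2]. The same evolution has many unravelings, and the transition point depends on the choice [3,4].

Several works exploit this freedom. Vovk and Pichler introduced adaptive schemes that greedily minimize the entanglement (GEO) or its time derivative (GEDO), and located the transitions of several fixed unravelings numerically [3,5]. Fixed unravelings were optimized with replica models in Refs. [6,7]. Further adaptive rules appear in Refs. [6,8], and Cichy *et al.* found the locally optimal rule for any single-qubit channel [9]. These rules treat one single-qubit channel at a time, and their gain over a good fixed unraveling can be small. For dephased random circuits, Ref. [6] reports the critical points $0.089(3)$ for a fixed rule and $0.085(2)$ for an adaptive one.

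Reference [5] ends by asking whether adaptivity can produce an area law in a regime where non-adaptive unravelings cannot. It also proposes optimizing several channels collectively. To our knowledge, no separation of the critical points has been proved.

Here we prove such a separation for discrete noisy circuits whose sites hold many qubits, an architecture used in Ref. [10]. The mechanism is that a weakly entangled trajectory occupies a small subspace of each pair of sites. The noise can be nearly entanglement breaking on this subspace even when it is far from that on the full space. An unraveling that knows the subspace can then return the pair to a product state.

Section II defines the model and the adaptive unraveling. Section III proves the volume law and the area law and determines the critical points. The random-matrix estimates are proved in the Supplementary Material (SM).

## II. Formalism and Methods

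### A. Noisy random circuit

Consider an open chain of $L$ sites, initially in a pure product state. Each site holds $n$ qudits of dimension $d$, and we write $q=d^n$. Layer $t=1,\dots,T$ contains a gate $(j,t)$ for each $0\le j\le L$ with $j\equiv t \pmod 2$. This gate acts on the *block* $\{j,j+1\}\cap\{1,\dots,L\}$. The gates are independent and Haar random.

After the gates of each layer, every qudit undergoes the channel

$$\mathcal N(\rho)=\sum_P p_P\,P\rho P^\dagger ,$$

where $P$ runs over the $d^2$ generalized Pauli operators. Logarithms are to base 2, and $\|\cdot\|$ is the operator norm. Three properties of the noise will matter.

1. The entropy $H=-\sum_Pp_P\log p_P$ defines the coherent information, or hashing rate [11], $I=\log d-H$.
2. When $F=p_{\mathbb 1}$ exceeds $1/d$, we set
$$s=-2\log\Big[\sqrt{F/d}+\sqrt{(1-F)(1-1/d)}\Big]>0 .$$
3. We fix a decomposition into channels $\mathcal N=w\,\mathcal N_{\rm EB}+(1-w)\mathcal N'$, where $\mathcal N_{\rm EB}$ is entanglement breaking and so has rank-one Kraus operators [12]. If all $p_P$ are positive, we take $w>0$.

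The main example is depolarizing noise, $\mathcal N(\rho)=(1-p)\rho+p\,\mathbb 1/d$. It is entanglement breaking exactly for $p\ge p_{\rm EB}=d/(d+1)$ [13]. Below this point $F>1/d$, and we can take $w=p/p_{\rm EB}$.

We study the ensemble-averaged entanglement entropy $\bar E$ of $A=\{1,\dots,\ell\}$ after layer $T$. The average is over gates and Born-distributed outcomes. Throughout,

$$k=\min(\ell,\;L-\ell,\;T-1)\ge1 .$$

### B. Classes of unravelings

An unraveling chooses a Kraus representation of the noise $\mathcal N^{\otimes nL}$ in each layer. We distinguish three classes.

- A *non-adaptive* unraveling fixes the representations in advance. As in Ref. [5], they are the same for all trajectories and gate realizations. They may differ between layers and act collectively on the whole chain.
- An *adaptive* unraveling may use the gates applied and the outcomes obtained so far. In particular, it may use the current state.
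- A *single-qudit* unraveling has Kraus operators that are tensor products over the qudits. It may use earlier outcomes and the entire circuit, including future gates. This class contains GEO, GEDO and the single-qubit rules of Refs. [6,8,9].

### C. Entanglement carried by noisy links

View the circuit as a planar graph with time running upward. Its vertices are the gates and $L$ terminals for the output sites. A *link* represents the noise on one site in one layer. It joins a gate to the next gate on that site, or to the terminal.

The first lemma bounds how far a Kraus representation can weaken a set of links. Let $\Phi$ be the maximally entangled state of two qudits, and let $\omega=(\mathrm{id}\otimes\mathcal N)(\Phi)$.

**Lemma 1.** Let $F>1/d$. Suppose an ensemble of bipartite pure states has average marginal $\omega^{\otimes N}$ on $N$ pairs of qudits, each split by the bipartition. Then the largest eigenvalue $\lambda$ of the reduced state satisfies $\mathbb E\lambda\le2^{-sN}$.

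*Proof.* Put $\Omega=(\mathbb 1+u\Phi)^{\otimes N}$ with $u\ge0$. In a product state $\pi$, the projector $\Phi^{\otimes r}$ has expectation at most $d^{-r}$. Hence $\langle\pi|\Omega|\pi\rangle\le(1+u/d)^N$, and Cauchy–Schwarz gives

$$\lambda=\max_\pi|\langle\pi|\psi\rangle|^2\le(1+u/d)^N\langle\psi|\Omega^{-1}|\psi\rangle .$$

The average of the right side is $[(1+u/d)(1-F+F/(1+u))]^N$. Choose $(1+u)^2=F(d-1)/(1-F)$, or let $u\to\infty$ if $F=1$. ∎

Now color the terminals in $A$ with 1 and the others with 0, and give the gates arbitrary colors in $\{0,1\}$. A link is *cut* if its ends have different colors.

**Lemma 2.** There is a procedure that inspects at most $2k+1$ gates, each chosen from the colors already seen, and finds $k$ distinct cut links whose end colors are all known.

*Proof.* The gates $(j,\cdot)$ divide the strip between sites $j$ and $j+1$ into faces. Label by $(j,t)$ the face between the gate positions $(j,t-1)$ and $(j,t+1)$. Crossing a link changes both labels by $\pm1$.

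For $1\le j\le L-1$ and $t\ge2$, the face is bounded by two upward paths from gate $(j,t-1)$. They meet again at $(j,t+1)$, except in the top face of the strip, where they end at terminals $j$ and $j+1$. Each such face therefore has an even number of cut links, except the top face of strip $\ell$, which has an odd number.

Start in that face. Inspect the gates of the current face, leave through a cut link not yet used, and repeat. By parity, such a link always exists. By the definition of $k$, the first $k-1$ crossings stay in the above range of faces. The first face needs at most three inspections, and each later face at most two. ∎

### D. Adaptive disentangling

The adaptive unraveling rests on the following lemma, proved in SM 2. It is related to the randomization of quantum states in operator norm [14].

**Lemma 3.** Let all $p_P>0$ and $0\le\sigma<H-\log d$. There is $c>0$ such that the following holds for large $m$. Let $W\subset(\mathbb C^d)^{\otimes m}$ be a Haar-random subspace of dimension at most $2^{\sigma m}$. With probability at least $1-2^{-cm}$, the channel $\mathcal N^{\otimes m}$ has a Kraus representation containing operators that act on $W$ as

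$$\sqrt{(1-2^{-cm})\,d^{-m}}\;|z\rangle\langle a| . \tag{1}$$

Here $z$ runs over the computational basis, and $a$ over an orthonormal basis of $W$.

Fix such a $\sigma$, and process the blocks of each layer one after another. For a block of $m\in\{n,2n\}$ qudits, apply its gate and find the support $W$ of its reduced state. Then unravel its noise as follows.

1. If $\dim W\le2^{\sigma m}$ and the representation of Lemma 3 exists, use it. We call an outcome of type (1) a *success*. It has probability $1-2^{-cm}$ and leaves the block exactly in a computational basis state.
2. Otherwise, treat the qudits independently. On each, use the rank-one representation of $\mathcal N_{\rm EB}$ with probability $w$, and any representation of $\mathcal N'$ with probability $1-w$.

Each step uses a Kraus representation of the true noise, so the trajectories reproduce the density matrix exactly. The rule needs only the current reduced state of two sites.

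## III. Results

### A. Volume law for all non-adaptive unravelings

**Theorem 1.** Let $F>1/d$. For all $n$, $L$, $T$ and $\ell$, every non-adaptive unraveling satisfies

$$\bar E\ge(ns-5)\,k-3 .$$

The proof adapts the replica-free domain-wall expansion of McGinley, Ho and Malz [15]. Lemma 1 makes it uniform over all Kraus representations.

*Proof.* We implement the gates by teleportation. On each link place $\omega^{\otimes n}$, with the input half at the lower end and the output half at the upper end. The gates of the first layer also hold the initial state.

The Choi vectors of a layer's Kraus operators form an ensemble for $\omega^{\otimes nL}$. The unraveling therefore decomposes this resource into pure states $\Psi_\alpha$ with probabilities $\mu(\alpha)$, independent of the gates.

A gate $v$ of dimension $D$ holds two $D$-dimensional systems. Let it measure them with the rank-one POVM $M_v\,dU$, where

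$$M_v=D^2(U^\dagger\otimes\mathbb 1)\Phi_D(U\otimes\mathbb 1)$$

and $\Phi_D$ is maximally entangled. The outcome $U$ implements the gate $U$, and the factor $D^2$ cancels the teleportation probability. Thus

$$\tilde\rho_A=\operatorname{tr}_{\text{all but }A}\Big[\Psi_\alpha\bigotimes_vM_v\Big]$$

is the reduced trajectory state $\rho_A$, multiplied by its probability density relative to $\mu\times\text{Haar}$. For the Hilbert–Schmidt norm this gives

$$\mathbb E_{\rm Born}\|\rho_A\|_2=\mathbb E_{\mu\times\rm Haar}\|\tilde\rho_A\|_2 .$$

Write $M_v=\Delta_v+\mathbb 1$. For $D$-dimensional Pauli strings $P$ and $Q$, the trace $\operatorname{tr}[(P\otimes Q)\Delta_v]$ vanishes if either is the identity. Otherwise it equals $D\operatorname{tr}(UPU^\dagger Q^{\mathsf T})$. Schur orthogonality for the adjoint representation gives, for every operator $O$,

$$\mathbb E_U|\operatorname{tr}(O\Delta_v)|^2\le\frac{D^2}{D^2-1}\|O\|_2^2\le\kappa^2\|O\|_2^2,\qquad\kappa=\frac2{\sqrt3}. \tag{2}$$

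This bounds the norm of a map between Hilbert spaces, so it is multiplicative over gates.

Now run the procedure of Lemma 2. Whenever it inspects $v$, split $M_v$ into $\Delta_v$, with color 1, and $\mathbb 1$, with color 0. This expresses $\tilde\rho_A$ as a sum over the leaves of a decision tree of depth at most $2k+1$. In a given leaf, a set $V_1$ of gates carries $\Delta_v$, a set $V_0$ carries $\mathbb 1$, and the other gates still carry $M_v$.

Fix a leaf. Draw $\alpha$ and perform the measurements of those other gates, with their Born probabilities. What remains is a pure state on $AV_1|A^cV_0$. The $k$ cut links are unmeasured and cross this bipartition, and their average state is $\omega^{\otimes nk}$.

Apply Eq. (2) to the gates in $V_1$. By $\|\rho_{AV_1}\|_2^2\le\lambda$ and Lemma 1, the leaf contributes at most

$$\kappa^{|V_1|}\,\mathbb E\|\rho_{AV_1}\|_2\le\kappa^{|V_1|}\,2^{-snk/2}.$$

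The weights $\kappa^{|V_1|}$ sum over the leaves to at most $(1+\kappa)^{2k+1}$. The entropy is at least $-2\log\|\rho_A\|_2$, so Jensen's inequality gives

$$\bar E\ge snk-(4k+2)\log(1+\kappa).$$

Finally, $\log(1+\kappa)<1.2$. ∎

### B. Area law for the adaptive unraveling

**Theorem 2.** Suppose all $p_P>0$ and

$$H>\frac{3-w}{2}\log d. \tag{3}$$

Use the unraveling of Section II D with $\frac{1-w}2\log d<\sigma<H-\log d$. For every sufficiently large $n$ there is a constant $C$, independent of $L$, $T$ and $\ell$, such that the Schmidt rank $\chi$ across the cut satisfies

$$\Pr(\chi>q^u)\le C\,2^{-u},\qquad u=1,2,\dots$$

In particular, $\bar E\le\mathbb E\log\chi$ is bounded uniformly in $L$, $T$ and $\ell$.

Failures of the rule are rare, but in a large system they create entangled regions of every size. We show that these regions shrink from their edges, using a contour argument from oriented percolation [16].

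*Proof.* **Faults.** Call a gate *faulty* in either of two cases:

- $\dim W\le2^{\sigma m}$ and there is no success;
- $\dim W>2^{\sigma m}$ and the Kraus operator on one of its sites has rank above $2^{2\sigma n}$.

Given everything processed earlier, $W$ is Haar random of fixed dimension. Lemma 3 controls the first case. Hoeffding's inequality controls the second, because $(1-w)\log d<2\sigma$. A gate is therefore faulty with conditional probability at most $\epsilon$, where $\epsilon$ is exponentially small in $n$. A gate that is not faulty leaves each of its sites with rank at most $2^{2\sigma n}$, and operations elsewhere cannot increase that rank.

**Propagation.** Bond $j$ lies between sites $j$ and $j+1$. Call $(j,t)$ *separating* if, after layer $t$, the state is a product across each of the bonds $j-1$, $j$ and $j+1$. Bonds outside the chain count as product. The *parents* of $(j,t)$ are the gates $(j\pm1,t-1)$ that exist.

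Suppose a gate has a separating parent, and neither the gate nor its other parent is faulty. We claim that the gate is separating. Say the separating parent is $(j-1,t-1)$. Then site $j$ is pure, and site $j+1$, if present, has rank at most $2^{2\sigma n}$. Hence $\dim W\le2^{\sigma m}$, and the outcome is a success. No block of layer $t$ crosses bond $j-1$, so the state remains a product there. The block is now in a basis state, so the other two bonds are product as well.

Likewise, every gate of layer 1 that is not faulty is separating.

**Existence of an open path.** Call a gate *blocked* if it or one of its parents is faulty. A fault blocks at most three gates. Choosing a responsible fault for each gate shows that $b$ given gates are all blocked with probability at most $(3\epsilon^{1/3})^b$.

We may assume $\ell+u<L$, since otherwise $\chi\le q^u$. Put $t_0=\max(1,T-2^L)$. An *open path* is an upward path of unblocked gates from layer $t_0$ to one of the terminals $\ell+1,\dots,\ell+u$.

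Suppose there is no open path. Give color 1 to these terminals, and to the gates above layer $t_0$ that reach them by an upward path of unblocked gates. Give color 0 to all other vertices. Draw an arrow across every cut link, pointing right if the upper end has color 1 and left otherwise. The lower end of a link with a right arrow is blocked.

Along an upward path, right arrows minus left arrows equals the top color minus the bottom color. The arrows therefore form a conserved flow on the faces, where the regions left and right of the chain each count as one outer face. The only source is the top face of strip $\ell$, and the only sink is the top face of strip $\ell+u$. A self-avoiding directed path joins them.

Stop this path if it reaches the right outer face. Then discard the part before its visit to the left outer face, if there is one. The remaining path has $r\ge u$ steps and a net displacement to the right. At least $r/2$ of its steps point right. Each gate is the lower end of at most two links, so the path specifies at least $r/4$ blocked gates. For large $n$, this has probability at most $16^{-r}$.

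At most $2\cdot4^r$ such paths start at the source or end at the sink. At most $(2^L+1)4^r$ join the two outer faces, and these have $r\ge L$. The probability of having no open path is thus at most

$$2\sum_{r\ge u}4^{-r}+(2^L+1)\sum_{r\ge L}4^{-r}=O(2^{-u}).$$

**The end of the path is separating.** If $t_0=1$, every gate on an open path is separating, by propagation.

If $t_0>1$, consider a diagonal of gates $(i,t+i)$, $0\le i\le L$, with $t$ even. Whatever the past, its first gate leaves site 1 pure, and so is separating, with probability at least $w^n(1-\epsilon)$. By propagation, the whole diagonal is separating with conditional probability at least $w^n(1-\epsilon)^{2L}$.

Layers $t_0,\dots,T$ contain $\lfloor2^L/(L+2)\rfloor$ diagonals that are disjoint in time. The probability that none is separating is at most

$$\exp\big[-w^n(1-\epsilon)^{2L}\lfloor2^L/(L+2)\rfloor\big].$$

This is $O(2^{-L})$ at fixed $n$, provided $2(1-\epsilon)^2>1$. An open path meets every such diagonal at a gate. If the diagonal is separating, so is the rest of the path.

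Thus, except with probability $C2^{-u}$, some bond between $\ell$ and $\ell+u$ is product. In that case $\chi\le q^u$. ∎

The proof also bounds the simulation cost. By a union bound, with probability $1-\delta$ the trajectory is at all times a product over intervals of length $O(\log(LT/\delta))$. At fixed $n$ it can then be generated without truncation, using a number of arithmetic operations polynomial in $LT/\delta$.

### C. Critical points

For depolarizing noise, let $p^*_{\rm na}(n)$ be the infimum of the $p$ at which non-adaptive unravelings can keep $\bar E$ bounded in $L$, $T$ and $\ell$. Define $p^*_{\rm ad}(n)$ in the same way for adaptive unravelings.

**Corollary.** As $n\to\infty$, $p^*_{\rm na}(n)\to d/(d+1)$, while $\limsup p^*_{\rm ad}(n)\le3/5$ for every $d$. For qubits and all sufficiently large $n$,

$$p^*_{\rm ad}(n)\le0.35<0.66\le p^*_{\rm na}(n).$$

*Proof.* The exponent $s$ decreases with $p$. For any $p_0<p_{\rm EB}$, Theorem 1 therefore gives a volume law on all of $[0,p_0]$ once $n$ is large. For $p\ge p_{\rm EB}$, rank-one Kraus operators give product states.

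Concavity of the entropy gives $H\ge2p\log d$, and we can take $w\ge p$. So Eq. (3) holds for $p>3/5$. For qubits at $p=0.35$ we have $w=0.525$ and $H>1.246$, while the right side of Eq. (3) is $1.2375$. ∎

Define the decoherence rate per layer by $1-p=e^{-\gamma}$. For large $n$, the adaptive critical rate is asymptotically at most $\ln(5/2)$, while the non-adaptive one tends to $\ln(d+1)$. Their ratio is unbounded in $d$.

Taking $n\to\infty$ first gives sharp results for the other two classes as well.

**Theorem 3.** Fix $L$, $T$ and $\ell$, and let $n\to\infty$.

(a) If $I>0$, every adaptive unraveling has $\bar E\ge(Ik-o(1))\,n$.

(b) If $I<0$ and all $p_P>0$, the unraveling of Section II D with $\sigma=0$ has $\bar E\to0$.

(c) If $F>1/d$, every single-qudit unraveling has $\bar E\ge(sk-o(1))\,n$.

Part (b) follows from Lemma 3. As long as all outcomes are successes, every block is pure and $\dim W=1$. The final state is therefore a product except with probability $O(LT\,2^{-cn})$. Parts (a) and (c) are proved in SM 4.

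For depolarized qubits, the best critical point in each class is as follows.

| Unravelings | Fixed large $n$, all $L$ and $T$ | $n\to\infty$ first |
|---|---|---|
| Non-adaptive | tends to $2/3$ | $2/3$ |
| Single-qudit, adaptive or not | not determined | $2/3$ |
| Adaptive | at most $0.35$ | root of $H=1$, $p\approx0.252$ |

In the last column, neither collective Kraus operators alone nor adaptivity alone moves the critical point, but their combination does.

For pure dephasing of qubits, $I>0$ until the dephasing is complete. Part (a) then shows that adaptivity cannot move the limiting critical point. The gain thus depends on the type of noise.

### D. A circuit without randomness

Theorem 1 does not cover collective representations that are tailored to the gates but ignore the outcomes. A simple example, based on information locking [17], shows that such tailoring cannot replace adaptivity in general.

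Each pair of neighboring sites holds qubits $a,c,e$ on the left and $b$ on the right, padded with idle qubits. Initially $c$ is in $|+\rangle$ and $abe$ is in a GHZ state. The first step fully dephases every $c$. The second applies a Hadamard gate $\mathsf H$ to $e$, controlled by $c$, and then resets $e$. A noiseless SWAP circuit then separates the pairs ballistically, as in Ref. [5]. The number $N$ of pairs split by the middle cut grows linearly in time until it is of order $L$.

**Proposition.** This circuit has an adaptive unraveling with product trajectories after the second step. Every outcome-independent choice of Kraus representations for the two steps gives $\bar E\ge N/2$.

*Proof.* The adaptive unraveling measures $c$ in the first step, and measures $e$ in the basis $\mathsf H^c|x\rangle$ in the second.

For the lower bound, all Kraus operators of the first step are diagonal in the string $c$. All those of the reset have the form $|0\cdots0\rangle\langle m|$. Measure $c$, and the qubits $a$ of the unsplit pairs, in the computational basis. This is local and cannot increase $\bar E$.

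The split pairs are left in a state proportional to $\sum_x\langle v|\mathsf H^{c}|x\rangle|x,x\rangle$, where $c,x\in\{0,1\}^N$. The vector $v$ depends only on $m$ and the data of the unsplit pairs. Given these, $c$ is uniform, because the norm of the state does not depend on it. Complementary strings $c$ define mutually unbiased bases, so the corresponding entropies of $x$ sum to at least $N$ [18]. ∎

## Conclusions

An adaptive unraveling can give area-law trajectories where every non-adaptive unraveling gives a volume law. This answers the question of Ref. [5] for discrete noisy circuits, at fixed local dimension and in the thermodynamic limit. For large sites, fixed and single-qudit unravelings need depolarizing noise to break entanglement, whereas adaptive collective ones need only its coherent information to be negative. These statements compare unravelings. They do not imply hardness for density-operator methods [19].

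Several questions remain. Our proofs need large $n$, and they do not settle the continuous Brownian circuit with one qubit per site. We do not know whether the adaptive critical point reaches the hashing point when $L\to\infty$ is taken first. For the random circuit with $I<0$, collective unravelings that use the gates but not the outcomes are also undetermined. Finally, unraveling many layers jointly, as proposed in Ref. [6], lies outside Theorem 3(a) and may lower the threshold further.

## Supplementary Material

### 1. Two matrix estimates

Let $g_1,\dots,g_N$ be independent standard complex Gaussians. For $d_1\times d_2$ matrices $B_\alpha$, the matrix Gaussian series inequality [20] states

$$\mathbb E\Big\|\sum_\alpha g_\alpha B_\alpha\Big\|\le\sqrt{2\ln(d_1+d_2)}\;\max\Big(\Big\|\sum_\alpha B_\alpha B_\alpha^\dagger\Big\|,\Big\|\sum_\alpha B_\alpha^\dagger B_\alpha\Big\|\Big)^{1/2}.$$

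We use its standard iteration [21]. A family of $d_1\times d_2$ matrices $A_{\alpha\beta}$ has four *flattenings* $A^\flat$. These are the block matrices obtained by making each of $\alpha$ and $\beta$ a row index or a column index. Then

$$\mathbb E\Big\|\sum_{\alpha\beta}(g_\alpha\bar g_\beta-\delta_{\alpha\beta})A_{\alpha\beta}\Big\|\le4\ln[N(d_1+d_2)]\sum_\flat\|A^\flat\|. \tag{S1}$$

To see this, take an independent copy $h$ of $g$. The vectors $g^\pm=(g\pm h)/\sqrt2$ are independent, and $2\,\mathbb E_h\,g^+_\alpha\bar g^-_\beta=g_\alpha\bar g_\beta-\delta_{\alpha\beta}$. Apply Jensen's inequality, and then the series inequality to $g^+$ and $g^-$ in turn.

For a completely positive map $\mathcal M$, write $J(\mathcal M)=\sum_{ii'}|i\rangle\langle i'|\otimes\mathcal M(|i\rangle\langle i'|)$, and let $\Gamma$ denote partial transposition. Then

$$\|J(\mathcal M)^\Gamma\|\le\|\mathcal M(\mathbb 1)\|,\qquad\Big\|\sum_{ii'}\mathcal M(|i\rangle\langle i'|)\,\mathcal M(|i'\rangle\langle i|)\Big\|\le\|J(\mathcal M)\|\,\|\mathcal M(\mathbb 1)\|. \tag{S2}$$

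The first bound follows by applying $\mathrm{id}\otimes\mathcal M$ to $-\mathbb 1\le\mathrm{SWAP}\le\mathbb 1$. The second is the partial trace of $J^2\le\|J\|J$.

### 2. Proof of Lemma 3

Put $D=d^m$ and $R=\dim W$, and choose $\delta>0$ with $\sigma+\delta<H-\log d$. Let $\mathcal M$ keep those Pauli strings of $\mathcal N^{\otimes m}$ whose probability is at most $2^{-m(H-\delta)}$. The discarded weight $\eta$ is exponentially small in $m$, by Hoeffding's inequality. Pauli strings are orthogonal, so

$$\xi:=R\,\|J(\mathcal M)\|\le RD\,2^{-m(H-\delta)}$$

is exponentially small too.

Since all $p_P>0$, the channel $\mathcal N$ is a mixture of complete depolarization, with some weight $\nu>0$, and a unital channel. By Eq. (S2), $\|J(\mathcal N)^\Gamma\|\le\theta:=1-\nu+\nu/d<1$. Applying Eq. (S2) to the discarded part gives $\|J(\mathcal M)^\Gamma\|\le\theta^m+\eta$.

Realize $W$ as the column space of a $D\times R$ standard complex Gaussian matrix $G$ with columns $g_a$. Consider

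$$J_G=\sum_{ab}|a\rangle\langle b|\otimes\mathcal M(g_ag_b^\dagger),\qquad\mathbb EJ_G=(1-\eta)\mathbb 1 .$$

This is a Gaussian quadratic form with coefficients $A_{(a,i),(b,i')}=|a\rangle\langle b|\otimes\mathcal M(|i\rangle\langle i'|)$. By Eq. (S2), the two flattenings with both indices on the same side have norm at most $\sqrt\xi$. The other two are

$$\sum_{ab}|aa\rangle\langle bb|\otimes J(\mathcal M)\qquad\text{and}\qquad\mathrm{SWAP}\otimes J(\mathcal M)^\Gamma,$$

with norms at most $\xi$ and $\theta^m+\eta$. Equation (S1) and Markov's inequality give an exponentially small $\epsilon'$ such that $\|J_G-\mathbb 1\|\le\epsilon'$ with probability at least $1-\epsilon'$.

Assume this event. The partial trace of $J_G$ over the output is $(1-\eta)(G^\dagger G)^{\mathsf T}$, so $\|G\|^2\le(1+\epsilon')D/(1-\eta)$. Passing to the orthonormal columns of $G(G^\dagger G)^{-1/2}$ conjugates $J_G$ by the transpose of $(G^\dagger G)^{-1/2}$. Restoring the discarded strings adds a positive operator. Hence, for some $c>0$ and large $m$,

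$$J\big(\mathcal N^{\otimes m}|_W\big)\ge\frac{1-\epsilon'}{\|G\|^2}\,\mathbb 1\ge\frac{1-2^{-cm}}D\,\mathbb 1 .$$

The right side is the Choi matrix of the operators (1). They can therefore be completed to a Kraus representation of the restricted channel.

Any two Kraus representations of the restricted channel are related by a unitary, after padding with zeros. Take the unitary that maps the restricted Pauli representation to this one, and apply it to the unrestricted Pauli representation. The result is the required representation of $\mathcal N^{\otimes m}$. ∎

### 3. Effect of one layer

For a positive operator $\rho$ and a set $X$ of sites, let $\lambda_X(\rho)$ be the maximum of $\langle\pi|\rho|\pi\rangle$ over unit vectors that are products across $X|X^c$. For a vector $\phi$, not necessarily normalized, write $\lambda_X(\phi)=\lambda_X(\phi\phi^\dagger)$. This is the norm of its reduced operator on $X$. In particular, $\lambda_\emptyset(\phi)=\|\phi\|^2$.

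**Lemma 4.** Fix $L$ and $d$, and let $U$ be a layer of Haar gates. Let $\mathcal F$ be a finite family, independent of $U$, of tuples $(\phi,\mathcal M_1,\dots,\mathcal M_L)$. Here $\mathcal M_j$ is a completely positive map on site $j$, with

$$\|J(\mathcal M_j)\|\le qa_j,\qquad\|\mathcal M_j(\mathbb 1)\|\le qb_j,\qquad b_j\le a_j .$$

With probability at least $1-1/n$, all members of $\mathcal F$ and all sets $X$ satisfy

$$\lambda_X\Big(\bigotimes_j\mathcal M_j\,(U\phi\phi^\dagger U^\dagger)\Big)\le\Lambda\max_YB_Y,\qquad B_Y=\lambda_Y(\phi)\prod_{j\in X\triangle Y}b_j\prod_{j\notin X\triangle Y}a_j .$$

The maximum is over unions $Y$ of blocks, and $\Lambda$ is polynomial in $n+\log|\mathcal F|$.

*Proof.* Let $Q(U)^2$ be the largest ratio of the left side to $\max_YB_Y$, over all members and all $X$. Members with a vanishing denominator satisfy the bound trivially and are omitted. By Markov's inequality, it suffices to bound $\mathbb E\,Q^2$ by a polynomial.

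We first pass to Gaussian gates by a standard comparison [23]. The function $Q$ is a seminorm in each gate. A $D\times D$ complex Gaussian matrix with entry variance $1/D$ has the form $G=U|G|$, with $U$ Haar random and independent of $|G|$. The second and fourth normalized trace moments of $|G|$ are 1 and 2. Unitary invariance and Hölder's inequality then give $\mathbb E|G|=c_D\mathbb 1$ with $c_D\ge2^{-1/2}$. By Jensen's inequality, $\mathbb E\,Q(U)^2\le2^L\,\mathbb E\,Q(G)^2$.

As in Ref. [22], we use $\lambda_X(\rho)\le\|\rho^\Gamma\|$, with the transposition on $X^c$. Thus $Q(G)^2$ is at most the norm of a direct sum, over members and sets $X$, of rescaled partial transposes. Apply Eq. (S1) to each gate in turn. The gate is either replaced by its average or flattened in one of four ways, at the cost of a factor $O(n+\log|\mathcal F|)$. Both operations respect direct sums. It remains to bound each resulting deterministic matrix by $\max_YB_Y$.

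The ket index $\alpha$ of a gate consists of an index of $\phi$ and the indices $i_j$ that enter the maps $\mathcal M_j$. Its bra index $\beta$ consists of an index of $\bar\phi$ and the indices $i'_j$. Let $Z$ be the union of the averaged blocks. Among the other blocks, let $Y$ be the union of those where $\alpha$ is a row index, and $Y'$ the union of those where $\beta$ is a column index. The matrix is a tensor product of one factor built from $\phi$ and one factor per site.

The first factor is $\sum_zS_z\otimes S'_z$, where $z$ is the shared index on $Z$. Here $S_z$ is a slice of $\phi$ with rows indexed by $Y$, and $S'_z$ is a slice of $\bar\phi$ with columns indexed by $Y'$. By Cauchy–Schwarz, its norm is at most

$$\Big\|\sum_zS_zS_z^\dagger\Big\|^{1/2}\Big\|\sum_zS_z'^\dagger S'_z\Big\|^{1/2}=\sqrt{\lambda_Y(\phi)\lambda_{Y'}(\phi)} .$$

Each site factor includes $1/q$ from the Gaussian variance. For $j\in Z$ it is $\mathcal M_j(\mathbb 1)/q$, up to transposition, with norm at most $b_j\le a_j$. For $j\notin Z$ it is a reshaping of $J(\mathcal M_j)/q$, and Eq. (S2) gives three cases.

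- If $j$ lies in neither $X\triangle Y$ nor $X\triangle Y'$, the reshaping is the Choi matrix or its transpose. The norm is at most $a_j$.
- If $j$ lies in both, it is a partial transpose. The norm is at most $b_j$.
- If $j$ lies in exactly one, a single output index stands opposite the other three indices. The norm is at most $\sqrt{a_jb_j}$.

The product of all factors is at most $\sqrt{B_YB_{Y'}}$. ∎

### 4. Proof of Theorem 3

For a set $X$ of sites, define $c_0(X)=0$ and

$$c_t(X)=\min_Y\big[c_{t-1}(Y)+|X\triangle Y|\big],$$

where $Y$ runs over unions of blocks of layer $t$. A sequence of such sets $Y$ is a coloring of the gates, and $c_T(A)$ is the smallest possible number of cut links. Lemma 2 gives $c_T(A)\ge k$. Fix a small $\delta>0$. All $o(1)$ terms below are uniform over unravelings.

*Part (a).* We show by induction that, with probability $1-o(1)$, the trajectory $\psi_t$ is within $o(1)$ of a unit vector $\phi_t$ satisfying

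$$\lambda_X(\phi_t)\le2^{-n[Ic_t(X)-4Lt\delta]}\quad\text{for all }X. \tag{S3}$$

The vector $\phi_t$ depends only on the first $t$ layers. The claim is trivial for $t=0$.

Condition on the first $t-1$ layers. Let $\mathcal M$ keep those Pauli strings of $\mathcal N^{\otimes n}$ whose probability lies between $2^{-n(H+\delta)}$ and $2^{-n(H-\delta)}$. Their total weight is $1-o(1)$. The operator

$$\rho'=\mathcal M^{\otimes L}(U\phi_{t-1}\phi_{t-1}^\dagger U^\dagger)$$

is therefore $o(1)$-close in trace norm to the true output $\rho$ of layer $t$. Its rank is at most $2^{nL(H+\delta)}$.

Let $\Pi$ project onto the eigenvectors of $\rho'$ with eigenvalue at least $2^{-nL(H+2\delta)}$. Then $\operatorname{tr}\Pi\rho=1-o(1)$. In *any* pure-state ensemble for $\rho$, Markov's inequality shows that, with probability $1-o(1)$, the state $\psi_t$ is within $o(1)$ of $\phi_t=\Pi\psi_t/\|\Pi\psi_t\|$.

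We have $\phi_t\phi_t^\dagger\le\Pi\le2^{nL(H+2\delta)}\rho'$. Apply Lemma 4 to the single tuple $(\phi_{t-1},\mathcal M,\dots,\mathcal M)$, with $a_j=2^{-n(H-\delta)}$ and $b_j=1/q$. Since $b_j/a_j\le2^{-nI}$, this gives

$$\lambda_X(\phi_t)\le\Lambda\,2^{3nL\delta}\max_Y\lambda_Y(\phi_{t-1})\,2^{-nI|X\triangle Y|}.$$

For large $n$ we have $\Lambda\le2^{nL\delta}$, which proves Eq. (S3).

The entropy of $\phi_T$ is at least $-\log\lambda_A(\phi_T)$. By Fannes' inequality, that of $\psi_T$ differs from it by $o(n)$. Letting $\delta\to0$ proves part (a).

*Part (c).* Rescale each single-qudit Kraus factor to have squared Hilbert–Schmidt norm $d$. The operator $K_e$ on link $e$ then has $\operatorname{tr}K_e^\dagger K_e=q$. In Lemma 4 it has $a_e=1$ and $b_e=\|K_e\|^2/q\in[1/q,1]$. Let $\phi(K)$ be the unnormalized final vector obtained from a list $K=(K_e)$.

Take a $2^{-n^2}$-net for each single-qudit factor. There are $2^{O(n^3)}$ lists built from the net. Apply Lemma 4 layer by layer to all of them, conditioning each time on the earlier gates. With probability $1-o(1)$ over the circuit,

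$$\|\phi(K)\|^2\le\Lambda',\qquad\lambda_A(\phi(K))\le\Lambda'\max_{\rm colorings}\ \prod_{e\ {\rm cut}}b_e, \tag{S4}$$

where $\Lambda'$ is polynomial in $n$. Replacing an arbitrary list by the nearest net list changes $\phi(K)$ and each $b_e$ by at most $2^{O(n)-n^2}$, while the right sides are at least $2^{-O(n)}$. After increasing $\Lambda'$ by a constant factor, Eq. (S4) therefore holds for all lists at once. Fix a circuit with this property.

Let $K^{(t)}$ be the Kraus operator of layer $t$ before rescaling. The weights

$$\mu=\prod_tq^{-L}\operatorname{tr}K^{(t)\dagger}K^{(t)}$$

form a probability distribution on outcome records, however each representation depends on the circuit and on earlier outcomes. The Born probability of a record is $\mu\,\|\phi(K)\|^2$. Records with $\|\phi(K)\|^2<2^{-n\delta}$ thus have total Born probability at most $2^{-n\delta}$.

Under $\mu$, the normalized Choi vectors of $K_e$ form an ensemble for $\omega^{\otimes n}$. Their largest reduced eigenvalue is $b_e$, so Lemma 1 gives $\mathbb E_\mu b_e\le2^{-ns}$. By Markov's inequality and the first bound in Eq. (S4), the Born probability that some $b_e$ exceeds $2^{-n(s-\delta)}$ is at most $\Lambda'LT\,2^{-n\delta}$.

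Every coloring has at least $k$ cut links. For all remaining records, the normalized trajectory therefore satisfies

$$\lambda_A(\psi_T)\le\Lambda'\,2^{n\delta}\,2^{-n(s-\delta)k}.$$

Taking logarithms and letting $\delta\to0$ proves part (c). ∎
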